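# The cohomology of spherical Schubert varieties without geometric Satake

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg described the cohomology ring of a spherical Schubert variety in terms of the centralizer of a principal nilpotent element. His proof uses the geometric Satake equivalence and the purity of intersection cohomology. We give a short proof of the full theorem, uniform in the Lie type, that uses neither. Three easy inclusions of ideals reduce the theorem to one inequality about finite-dimensional representations, which we prove directly.

## 1. The theorem

Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $r$, with principal $\mathfrak{sl}_2$-triple $(e,h,f)$, Cartan subalgebra $\mathfrak h=\mathfrak g^h$ and Weyl group $W$. Choose the simple roots $\alpha_i$ so that $e=\sum e_i$ and $f=\sum f_i$, where $e_i,f_i$ are nonzero root vectors for $\alpha_i,-\alpha_i$. The centralizer $\mathfrak g^e$ is abelian. Put $A=U\mathfrak g^e$, graded by the eigenvalues of $\frac12\operatorname{ad}h$.

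Let $V$ be a finite-dimensional irreducible $\mathfrak g$-module, with lowest weight $\lambda$ and lowest weight vector $v$. Let $\Sigma\subset\mathfrak h^*$ be its set of weights, taken without multiplicity, and let $I_\Sigma\subset\mathbb C[\mathfrak h^*]$ be the ideal of $\Sigma$. The Kostant–Brylinski filtration
$$F_k\mathfrak h=\{x\in\mathfrak h:(\operatorname{ad}e)^{k+1}x=0\}$$
induces filtrations on $\mathbb C[\mathfrak h^*]=\operatorname{Sym}\mathfrak h$ and on $\mathbb C[\Sigma]=\mathbb C[\mathfrak h^*]/I_\Sigma$.

Let $\mathrm{Gr}$ be the loop Grassmannian of the adjoint group ${}^LG$ dual to $\mathfrak g$. Let $X=\overline{\mathrm{Gr}}_\lambda$ be the spherical Schubert variety of $\lambda$. Singular cohomology has complex coefficients, and we place $H^{2k}$ in degree $k$.

**Theorem** (Ginzburg [G2, Theorem 1.3.2]). *The action of $A$ on $V$ factors through $A/\operatorname{Ann}_A(v)$, and there are natural isomorphisms of graded algebras*
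$$H^*(X)\;\cong\;A/\operatorname{Ann}_A(v)\;\cong\;\operatorname{gr}^F\mathbb C[\Sigma].$$

### Previous work

The first isomorphism was conjectured by D. Peterson. Ginzburg's proof identifies $V$ with $IH^*(X)$ by the geometric Satake equivalence. It then uses the compatibility of that equivalence with equivariant cup products and filtrations [G1]. Finally, it shows that $H^*(X)\to IH^*(X)$ is injective by pointwise purity.

These ingredients have since been streamlined: the equivalence in [MV], the cup-product compatibility in [YZ], and the injectivity in [BE]. Hausel [H] deduces an equivariant version from [BF], which also rests on geometric Satake. The minuscule case is accessible by other methods; see [FM].

I know of no earlier proof of the general theorem that avoids geometric Satake. Even for its first assertion, which concerns only $\mathfrak g$ and $V$, Bălibanu [Ba, §4] remarks that she could find no direct algebraic proof in the literature.

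### What is new

The new step is a direct proof of the following inequality.

**Proposition.** $\dim Av\ge|\Sigma|$.

Section 3 deduces the Theorem from the Proposition, and Section 4 proves the Proposition. We use no perverse sheaves, intersection cohomology, purity, Tannakian formalism or localization theorem, and no case analysis. The deepest input is the Kawamata–Viehweg vanishing theorem, applied to line bundles on vector bundles over the flag variety.

## 2. Notation and standard facts

Let $G$ be the simply connected group of $\mathfrak g$. Let $B=TN$ and $B_-=TN_-$ be the opposite Borel subgroups, with Lie algebras $\mathfrak b=\mathfrak h\oplus\mathfrak n$ and $\mathfrak b_-$. We write $gx$ for $\operatorname{Ad}(g)x$. Fix a nondegenerate invariant form on $\mathfrak g$, for instance the Killing form. We use it to define gradients and to identify $\mathfrak h$ with $\mathfrak h^*$.

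**(F1) Invariants** (Chevalley [C]; see also [K2]). The ring $\mathbb C[\mathfrak g]^G$ is freely generated by homogeneous polynomials $p_1,\dots,p_r$, of degrees $m_i+1$. It restricts isomorphically onto $\mathbb C[\mathfrak h]^W$, and the analogous statement holds for Levi subalgebras. The coinvariant algebra $C=\mathbb C[\mathfrak h]/(p_1,\dots,p_r)$ is the regular representation of $W$.

**(F2) Regular elements** (Kostant [K1], [K2], [K3, Theorem 1.2]). The element $e$ lies in exactly one Borel subalgebra, and $G^e=Z(G)\exp\mathfrak g^e$. If $x$ is regular, the gradients $\nabla p_i(x)$ form a basis of $\mathfrak g^x$. The action map $N_-\times(e+\mathfrak g^f)\to e+\mathfrak b_-$ and the map $(p_1,\dots,p_r):e+\mathfrak g^f\to\mathbb C^r$ are isomorphisms.

Consequently, for any commutative $\mathbb C$-algebra $R$, an $R$-point of $e+\mathfrak b_-$ at which all $p_i$ vanish has the form $ne$ with $n\in N_-(R)$. The same holds with $f,\mathfrak b,N$ in place of $e,\mathfrak b_-,N_-$.

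**(F3) Loop groups** ([PS, Chapter 8], [Z, §§1.6 and 2.1]). The Iwahori orbits decompose $\mathrm{Gr}$ into cells of even real dimension. The variety $X$ is the union of the cells through the torus-fixed points $\nu\in\Sigma$, one cell for each $\nu$. Hence $\dim H^*(X)=|\Sigma|$, and restriction $H^*(\mathrm{Gr})\to H^*(X)$ is surjective.

Let $K\subset{}^LG$ be a maximal compact subgroup, with maximal torus $T_c$. Then $\mathrm{Gr}$ is $T_c$-equivariantly the space of based polynomial loops in $K$, and its inclusion into $\Omega K$ is a homotopy equivalence.

Using loops as clutching functions gives a $K$-bundle $\mathcal P$ on $\Omega K\times S^2$. For $p\in\mathbb C[\mathfrak h]^W=H^*(BK)$, put $c(p)=\int_{S^2}p(\mathcal P)$. The classes $c_i=c(p_i)\in H^{2m_i}$ freely generate the cohomology ring of each component of $\Omega K$. This is the classical calculation obtained by looping twice the rational equivalence $BK\simeq\prod_i K(\mathbb Q,2m_i+2)$.

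**(F4) Kawamata–Viehweg vanishing** ([KMM, Theorem 1-2-3]). Let $\pi$ be a proper morphism from a smooth complex variety $Y$ onto an affine variety. Suppose a line bundle $L$ is $\mathbb Q$-linearly equivalent to $K_Y+\Delta+M$. Here $\Delta$ is a simple normal crossing $\mathbb Q$-divisor with coefficients in $[0,1)$, and $M$ is a $\pi$-nef and $\pi$-big $\mathbb Q$-divisor. Then $H^1(Y,L)=0$.

The condition on $M$ holds if $M$ is $\pi$-ample, or if $M$ is $\pi$-nef and $\pi$ is generically finite.

## 3. The Proposition implies the Theorem

Put $\tau=-h/2$, $z_i=\nabla p_i(e)$ and $h_i=\nabla p_i(\tau)$. By (F2), $A=\mathbb C[z_1,\dots,z_r]$ with $\deg z_i=m_i$, and the $h_i$ form a basis of $\mathfrak h$. For $a\in A$, write $a(y_\bullet)$ for the result of substituting $y_i$ for $z_i$.

Since $\exp(s\operatorname{ad}e)\tau=\tau+se$ and $\nabla p_i$ is equivariant,
$$\exp(s\operatorname{ad}e)\,h_i=\nabla p_i(\tau+se)=s^{m_i}z_i+(\text{lower powers of }s).\tag{1}$$
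The $z_i$ are linearly independent, so (1) shows that $F_k\mathfrak h$ is spanned by the $h_i$ with $m_i\le k$. Thus $a\mapsto a(h_\bullet)$ maps $A_{\le k}$ bijectively onto $F_k\mathbb C[\mathfrak h^*]$. This identifies $\operatorname{gr}^F\mathbb C[\mathfrak h^*]$ with $A$. It is the Kostant–Brylinski identification [Bry], which sends the class of $x\in F_k\mathfrak h$ to $(\operatorname{ad}e)^kx/k!$.

By (F3), there is a surjective homomorphism of graded algebras
$$\theta:A\to H^*(X),\qquad z_i\mapsto c_i|_X .$$

**Lemma 1.** $\ker\theta\subset\operatorname{gr}I_\Sigma\subset\operatorname{Ann}_A(V)\subset\operatorname{Ann}_A(v)$.

*Proof.* The last inclusion is trivial.

For the middle one, let $a\in A_{\le k}$ have degree-$k$ component $a_k$, and suppose $a(h_\bullet)\in I_\Sigma$. Then $a(h_\bullet)$ acts as zero on $V$. So does its conjugate by $\exp(se)$, for every $s$. By (1), the coefficient of $s^k$ in this conjugate is $a_k$. Hence $a_kV=0$.

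For the first inclusion, note that $\mathcal P$ is $T_c$-equivariant. The formula defining $c_i$ therefore also defines a lift $\tilde c_i\in H^*_{T_c}(X)$. Over a fixed point $\nu$, the bundle reduces to the $T_c$-bundle on $S^2$ with clutching function $\nu$. Its equivariant characteristic class is $p_i(t+\eta\nu)$, where $t$ is the variable of $H^*_{T_c}(\mathrm{pt})=\mathbb C[\mathfrak h]$ and $\eta$ is a generator of $H^2(S^2)$. We orient $S^2$ by $\eta$. Taking the coefficient of $\eta$ gives
$$\tilde c_i|_\nu=\nu(\nabla p_i(t)).\tag{2}$$

Choose monomials $b_j\in A$ whose images under $\theta$ form a basis of $H^*(X)$. By Leray–Hirsch, the $b_j(\tilde c_\bullet)$ form a basis of $H^*_{T_c}(X)$ over $\mathbb C[\mathfrak h]$. Let $a\in\ker\theta$ be homogeneous of degree $k$. Since $a(\tilde c_\bullet)$ vanishes in ordinary cohomology,
$$a(\tilde c_\bullet)=\sum_{\deg b_j<k}g_j(t)\,b_j(\tilde c_\bullet)\qquad\text{for some } g_j\in\mathbb C[\mathfrak h].$$
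Restrict to each $\nu\in\Sigma$ and set $t=\tau$. By (2), the polynomial $a(h_\bullet)-\sum g_j(\tau)\,b_j(h_\bullet)$ vanishes on $\Sigma$. Hence $a\in\operatorname{gr}I_\Sigma$. ∎

*Proof of the Theorem.* The smallest ideal in Lemma 1 has codimension $\dim H^*(X)=|\Sigma|$. The largest has codimension $\dim Av\ge|\Sigma|$, by the Proposition. So all four ideals are equal, which gives every assertion of the Theorem. ∎

The isomorphisms are natural in the sense described in [G2]. The second is induced by the Kostant–Brylinski identification. The first is induced by restriction to $X$ from the component of $\mathrm{Gr}$ containing it, whose cohomology is identified with $A$ by $\nabla p(e)\mapsto c(p)$. This rule does not depend on the generators $p_i$, because both sides are linear in $p$ and vanish on products of two invariants of positive degree.

The identification of this cohomology ring with $A$ goes back to [G1], and formula (2) is standard; compare [BF].

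## 4. Proof of the Proposition

Let $\omega=-\lambda$ be the highest weight of $V^*$, and let $v^*$ be the highest weight vector with $\langle v^*,v\rangle=1$. The weights of $V^*$ are the $W$-conjugates of the dominant weights $\mu\le\omega$. Writing $W_\mu$ for the stabilizer of $\mu$, we get
$$|\Sigma|=\sum_{\mu\le\omega,\ \mu\text{ dominant}}|W/W_\mu|.\tag{3}$$
For each such $\mu$ we will construct $|W/W_\mu|$ functions. We will show that all these functions are linearly independent, and that they lie in a space of dimension at most $\dim Av$.

### 4.1. Extending equivariant maps

For $I\subset\{1,\dots,r\}$, the subspace $E_I=\mathfrak b\oplus\bigoplus_{i\in I}\mathbb Cf_i$ is $B$-stable. Put $\mathcal H=E_{\{1,\dots,r\}}$, and let $q_i$ denote the coefficient of $f_i$.

For a $B$-stable subspace $E\subset\mathfrak g$, let $M_\mu(E)$ be the space of polynomial maps $\phi:E\to V^*$ such that
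$$\phi(bx)=\mu(b)^{-1}\,b\,\phi(x)\qquad(b\in B,\ x\in E).\tag{4}$$

**Lemma 2.** *Let $\mu$ be dominant, and put $J=\{i:\langle\mu,\alpha_i^\vee\rangle=0\}$. The restriction maps $M_\mu(\mathfrak b)\to M_\mu(\mathfrak n)$ and $M_\mu(\mathcal H)\to M_\mu(E_J)$ are surjective.*

*Proof.* We extend one dimension at a time. It suffices to show that $M_\mu(E)\to M_\mu(E')$ is surjective in two cases:

* **(a)** $\mathfrak n\subset E'\subset E\subset\mathfrak b$, with $E'$ a hyperplane in $E$;
* **(b)** $E'=E_I$ and $E=E_{I\cup\{j\}}$, with $J\subset I$ and $j\notin I$.

Let $Y=G\times_BE$, with its divisor $D=G\times_BE'$. The variety $Y$ is smooth and closed in $G/B\times\mathfrak g$. So the projection $\pi:Y\to\mathfrak g$ is proper and has affine image.

Let $L(\nu)$ be the line bundle on $Y$ whose sections are the functions $s$ on $G\times E$ with $s(gb,b^{-1}x)=\nu(b)s(g,x)$. It is pulled back from $G/B$. It is $\pi$-nef for dominant $\nu$ and $\pi$-ample for regular dominant $\nu$. If $\sigma$ is the sum of the weights of $E$ and $2\rho$ is the sum of the positive roots, then $K_Y=L(\sigma-2\rho)$.

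The formula $s(g,x)=g\phi(x)$ identifies $M_\mu(E)$ with $(H^0(Y,L(\mu))\otimes V^*)^G$, and likewise for $E'$ and $D$. Taking $G$-invariants is exact. So it suffices to prove that
$$H^1\big(Y,L(\mu)(-D)\big)=0 .$$

*Case (a).* Here $K_Y$ is trivial. So is $\mathcal O(D)$, because $B$ acts trivially on $\mathfrak b/\mathfrak n$. By (F2), $\pi^{-1}(e)$ is one point, so $\pi$ is generically finite onto its image. Apply (F4) with $\Delta=0$ and $M=L(\mu)$.

*Case (b).* For $i\in I\cup\{j\}$, the coordinate $q_i$ is a section of $L(\alpha_i)$. The divisors $D_i=\{q_i=0\}$ have simple normal crossings. We have $D=D_j$ and $K_Y=-D_j-\sum_{i\in I}D_i$.

Let $\delta=\sum_{i\in I}k_i\alpha_i$ be the sum of the positive roots in the span of the $\alpha_i$, $i\in I$. Then $k_i>0$ and $\langle\delta,\alpha_i^\vee\rangle=2$ for $i\in I$. For rational $\varepsilon>0$,
$$L(\mu)(-D)\ \sim_{\mathbb Q}\ K_Y+\sum_{i\in I}(1-\varepsilon k_i)D_i+L(\mu+\varepsilon\delta).$$
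Take $\varepsilon$ small, so that the coefficients $1-\varepsilon k_i$ lie in $(0,1)$. The weight $\mu+\varepsilon\delta$ is then regular dominant. Indeed, its pairing with $\alpha_i^\vee$ is at least $2\varepsilon$ for $i\in I$, and is close to $\langle\mu,\alpha_i^\vee\rangle\ge1$ for $i\notin I$. Apply (F4). ∎

Case (a) is the argument behind Broer's vanishing theorem [Bro]. Perturbing the boundary as in (b) is a standard way of applying (F4); compare [Bri, §2.3].

### 4.2. Constructing enough maps

For $\phi\in M_\mu(\mathcal H)$, let $\bar\phi\in C$ be the class of the polynomial $t\mapsto\langle\phi(e+t),v\rangle$ on $\mathfrak h$.

**Lemma 3.** *If $\mu\le\omega$ is dominant, the classes $\bar\phi$ with $\phi\in M_\mu(\mathcal H)$ span a subspace of $C$ of dimension at least $|W/W_\mu|$.*

*Proof.* Write $\omega-\mu=\sum n_i\alpha_i$ with integers $n_i\ge0$. For $x\in\mathfrak n$, let $x_i$ be the coefficient of $e_i$. The map
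$$x\mapsto x_1^{n_1}\cdots x_r^{n_r}\,v^*$$
lies in $M_\mu(\mathfrak n)$. By Lemma 2 it extends to some $\phi_0\in M_\mu(\mathfrak b)$, and $\phi_0(e)=v^*$.

Next we average $\phi_0$. Let $P\supset B$ be the parabolic subgroup with simple roots $J$, and let $\mathfrak p$ be its Lie algebra. The character $\mu$ extends to $P$. Consider
$$\varpi:P\times_B\mathfrak b\to\mathfrak p,\qquad [g,x]\mapsto gx .$$
This is a proper map of irreducible varieties of the same dimension. By (F2), its fibre over $e$ is the single point $[1,e]$. So $\varpi$ is surjective and generically finite.

By (4), the formula $[g,x]\mapsto\mu(g)^{-1}g\,\phi_0(x)$ defines a regular map $P\times_B\mathfrak b\to V^*$. Let $\psi$ be its average over the general fibres of $\varpi$. The rational map $\psi:\mathfrak p\to V^*$ is locally bounded because $\varpi$ is proper, so it is a polynomial. It satisfies (4) by construction. By properness, the fibre over $x$ tends to $[1,e]$ as $x\to e$. Hence $\psi(e)=v^*$.

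Now let $a\in\mathbb C[\mathfrak h]^{W_\mu}$. By (F1) for the Levi quotient of $\mathfrak p$, the polynomial $a$ extends to a $P$-invariant polynomial $\tilde a$ on $\mathfrak p$. For $t\in\mathfrak h$ we have $\tilde a(e+t)=a(t)$, since $t$ lies in the closure of the $T$-orbit of $e+t$. Restrict $\tilde a\psi$ to $E_J\subset\mathfrak p$, and use Lemma 2 to extend it to $\phi\in M_\mu(\mathcal H)$. Then
$$\bar\phi=a\cdot u\ \text{ in } C,\qquad\text{where } u(t)=\langle\psi(e+t),v\rangle .$$
Since $u(0)=1$, the element $u$ is a unit of $C$. The span of the $\bar\phi$ thus contains $u\,C^{W_\mu}$, which has dimension $|W/W_\mu|$ by (F1). ∎

### 4.3. The dimension count

Consider the element $x=e+t+\sum q_if_i$ of $\mathcal H$, with $t\in\mathfrak h$ and $q=(q_1,\dots,q_r)$ as variables. Put
$$R=\mathbb C[t,q]\big/\big(p_1(x),\dots,p_r(x)\big).$$
This is the Toda ring studied in [K4]; the one property we need is proved here.

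Since $p_i(e+t)=p_i(t)$, we have $R/(q)=C$, which is finite-dimensional. Give $t$ degree $1$ and $q_i$ degree $2$. The $p_i(x)$ are then homogeneous, as one sees by conjugating with $\exp(\mathbb Ch)$. So the $2r$ elements $p_i(x),q_i$ form a homogeneous system of parameters of $\mathbb C[t,q]$. A polynomial ring is free over the subring generated by such a system. Therefore $R$ is free over $\mathbb C[q]$, and we may fix an isomorphism of $\mathbb C[q]$-modules
$$R\cong C\otimes\mathbb C[q]\tag{5}$$
that is the identity modulo $(q)$.

For dominant $\mu\le\omega$ with $\omega-\mu=\sum n_i\alpha_i$, write $q^{\omega-\mu}=\prod q_i^{n_i}$. For $\phi\in M_\mu(\mathcal H)$, put
$$F_{\mu,\phi}=q^{\omega-\mu}\,\langle\phi(x),v\rangle\in R .$$
Let $\mathcal F\subset R$ be the $\mathbb C$-span of all the $F_{\mu,\phi}$. The Proposition follows from the next two steps.

**Step 1: $\dim\mathcal F\ge|\Sigma|$.** Under (5),
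$$F_{\mu,\phi}=\bar\phi\otimes q^{\omega-\mu}+(\text{terms of higher degree in }q).$$
For each $\mu$, use Lemma 3 to choose $|W/W_\mu|$ maps $\phi$ whose classes $\bar\phi$ are linearly independent. Different $\mu$ give different monomials $q^{\omega-\mu}$. So the lowest terms of the chosen $F_{\mu,\phi}$ are linearly independent, and hence so are these $F_{\mu,\phi}$ themselves. By (3), there are $|\Sigma|$ of them.

**Step 2: $\dim\mathcal F\le\dim Av$.** Embed $\mathbb C[q]$ in $\mathbb C[T]$ by $q_i\mapsto\alpha_i^{-1}$, and put $R'=R\otimes_{\mathbb C[q]}\mathbb C[T]$. By (5), $R\subset R'$. The tautological point $y\in T(R')$ satisfies $\alpha_i(y)=q_i^{-1}$.

Now $x$ is an $R'$-point of $e+\mathfrak b_-$, and $y^{-1}x$ is an $R'$-point of $f+\mathfrak b$. All the $p_i$ vanish at both points. By (F2), there are $n\in N_-(R')$ and $b\in yN(R')$ with
$$x=ne=bf .$$
Since $q^{\omega-\mu}=\omega(b)^{-1}\mu(b)$, equation (4) gives
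$$F_{\mu,\phi}=\big\langle\phi(f),\,\xi\big\rangle,\qquad\text{where }\ \xi=\omega(b)^{-1}\,b^{-1}v\ \in V\otimes R'.\tag{6}$$
Here $\phi(f)\in V^*$ is a constant vector, and $\xi$ depends on neither $\mu$ nor $\phi$.

Choose $w\in G$ with $we=f$. Then $g=w^{-1}b^{-1}n$ fixes $e$. Group schemes over $\mathbb C$ are reduced, so $g$ is an $R'$-point of $G^e=Z(G)\exp\mathfrak g^e$. This group preserves the subspace $Av$. Also $nv=v$, because $v$ is a lowest weight vector. Hence
$$b^{-1}v=b^{-1}nv=wgv\ \in\ w(Av)\otimes R'.$$

We can therefore write $\xi=\sum_{k=1}^{d}v_k\otimes r_k$, with $d=\dim Av$, $v_k\in V$ and $r_k\in R'$. By (6), every $F_{\mu,\phi}$ is a $\mathbb C$-linear combination of $r_1,\dots,r_d$. So $\dim\mathcal F\le d$.

Together the two steps give $|\Sigma|\le\dim\mathcal F\le\dim Av$. This proves the Proposition, and with it the Theorem. ∎
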